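\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ce}{\tilde{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\def\pf{\noindent {\bf Proof: \,}}

\begin{document}

\title[Generators of the module category]{An optimal weight bound for generators of the module category of a rational vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

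\begin{abstract}
Let $V$ be a strongly regular vertex operator algebra with effective central charge $\ce$ and minimal conformal weight $\lambda_{\min}$. We prove that the category of $V$-modules is generated under fusion by the irreducible modules of conformal weight at most $\lambda_{\min}+\max\{\ce/8,(\ce+2)/12\}$. The bound is optimal, and it is attained exactly by the level one affine vertex operator algebras of $sl_2$, $sl_3$, $G_2$ and $so(n)$, $n\geq 8$. We also show that the modules of weight up to about $\lambda_{\min}+\ce/24$ generate a subcategory with very restricted centralizer. Applications are given to even lattices, orbifolds and diagonal cosets.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a strongly regular vertex operator algebra of central charge $c$. Then $V$ has finitely many irreducible modules, and its module category is a modular tensor category \cite{Hu}. We write $\lambda_{\min}$ for the smallest conformal weight of an irreducible module, and $\ce=c-24\lambda_{\min}$ for the effective central charge \cite{DM1}. A set of irreducible modules is said to {\em generate} the category if every irreducible module is a summand of a fusion product of members of the set.

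Once a vertex operator algebra is known to be strongly regular, the next problem is to control its modules. This is usually done one family at a time. For example, several families of diagonal cosets are shown to be rational and $C_2$-cofinite in \cite{Lin}, and the irreducible modules are classified there for $sl_2$ at levels $(k,4)$ with $k$ odd. In these families the central charge is bounded, while the number of modules and their weights are not. This suggests a general question: is the module category always generated by modules whose weights are bounded in terms of the central charge alone?

The general estimates known to us are of a different kind. The modular bootstrap bounds the weight of the lightest Virasoro primary field \cite{He}, \cite{CLWY}, \cite{Ho2}, but it does not say what that field generates. The Wronskian method \cite{MMS}, \cite{Ma} bounds a sum of weights, by a quantity which grows with the number of modules. Two special cases of the question have sharp answers. The shadow of a self-dual vertex operator superalgebra has minimal weight at most $c/8$, with equality only for free fermions \cite{Ho1}. This is the analogue of a theorem of Elkies on unimodular lattices \cite{E}. For theories with two characters, the Wronskian bound is $(c+2)/12$, and the extremal cases were studied in \cite{MMS}, \cite{MNS}.

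In this paper, we answer the question for all strongly regular vertex operator algebras, with the best possible bound. Put
\begin{equation}\label{B}
B(\ce)=\max\left\{\frac{\ce}{8},\ \frac{\ce+2}{12}\right\}.
\end{equation}
We prove that the irreducible modules of weight at most $\lambda_{\min}+B(\ce)$ generate the module category. The modules of strictly smaller weight already generate it, unless $V$ is one of
$$L_{sl_2}(1,0),\quad L_{sl_3}(1,0),\quad L_{G_2}(1,0),\quad L_{so(n)}(1,0)\ \ (n\geq 8)$$
(see Theorem \ref{main}). Unitarity is not assumed, and the bound does not depend on the number of modules.

We also show that the coefficient $1/8$ can be brought arbitrarily close to $1/24$ at a bounded cost. Explicitly, for $r\geq2$ consider the modules which have trivial monodromy with all modules of weight at most
$$\lambda_{\min}+\frac{r}{r-1}\cdot\frac{\ce}{24}+\frac{r}{12}.$$
Their weights lie in fewer than $r$ classes modulo $\frac12\Z$, and the simple currents among them have order at most $2(r-1)^3$ (see Theorem \ref{threshold}).

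These results have several consequences. The discriminant group of an even lattice of rank $n\geq 4$ is generated by vectors of norm at most $n/4$ (see Corollary \ref{lattice}). A finite group of unitary automorphisms is generated by elements having a twisted module of weight at most $c/16$ (see Corollary \ref{orbifold}). For rational diagonal cosets at positive integer levels $(k,l)$, we obtain a bound independent of $k$ (see Corollary \ref{coset}). Strong regularity is a hypothesis throughout, and we do not prove any new case of the rationality conjecture for cosets.

The proofs combine the modular Wronskian of \cite{MMS}, \cite{Ma} with M\"uger's theory of centralizers \cite{Mu}. If the modules of small weight do not generate, then they have a nontrivial centralizer $\cE$. The curves on the torus colored by $\cE$ cut the space of characters into pieces which are permuted by $SL_2(\Z)$. In each piece, the modules of small weight occupy at most one direction of a tensor factor. A Wronskian taken in that factor alone therefore vanishes to high order at the cusp, and the maximum principle bounds this order. In the fermionic case the argument extends that of \cite{E}, \cite{Ho1}.

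The paper is organized as follows. Section 2 collects facts about characters, centralizers and curve operators. Section 3 contains the basic inequality. In Section 4, we prove the optimal bound and determine when it is attained. Section 5 treats modules of weight close to $\lambda_{\min}+\ce/24$. Section 6 contains the applications.

\section{Preliminaries}

\subsection{Strongly regular vertex operator algebras}
A vertex operator algebra is called {\em strongly regular} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. We fix such a $V$ and denote its module category by $\cC$. Let $M^i$, $i\in I$, be the irreducible modules, with $M^0=V$. Let $\lambda_i$ be the conformal weight of $M^i$, and let $n_i\geq1$ be the dimension of its lowest weight space. The numbers $c$ and $\lambda_i$ are rational \cite{DLM}. Set $\ep_i=\lambda_i-\lambda_{\min}\geq0$. The character of $M^i$ is
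\begin{equation}\label{char}
\chi_i(\tau)=\operatorname{tr}_{M^i}q^{L(0)-c/24}=q^{\ep_i-\ce/24}\left(n_i+O(q)\right),\qquad q=e^{2\pi\sqrt{-1}\tau}.
\end{equation}

By \cite{Hu}, $\cC$ is a modular tensor category with twists $\theta_i=e^{2\pi\sqrt{-1}\lambda_i}$. The {\em monodromy} of two objects is their double braiding. On a summand $M^k$ of $M^i\boxtimes M^j$ it acts by $\theta_k/(\theta_i\theta_j)$. Let $s_{ij}$ be its trace. The dimensions $d_i=s_{0i}$ are real and nonzero, and $\overline{s_{ij}}=s_{i^*j}$. The symmetric matrix $s=(s_{ij})$ is a multiple of a unitary matrix, and $s^2$ is a multiple of the charge conjugation matrix \cite{EGNO}.

Let $H$ be the Hermitian space with orthonormal basis $e_i$, $i\in I$. Put $\chi=\sum_i\chi_ie_i$ and $\Gamma=SL_2(\Z)$. We need the following result of \cite{Z}, \cite{Hu}, \cite{DLN}.

\begin{theorem}\label{zhu}
The function $\chi$ is holomorphic on the upper half plane, and there is a unitary representation $\rho$ of $\Gamma$ on $H$ such that $\chi(\gamma\tau)=\rho(\gamma)\chi(\tau)$. The operator $T=\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is a scalar multiple of $\operatorname{diag}(\theta_i)$. The operator $S=\rho\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ is a scalar multiple of $s$ or of $\bar s$, according to conventions.
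\end{theorem}

\subsection{Centralizers}
For a fusion subcategory $\cE\subset\cC$, we write $i\in\cE$ if $M^i$ belongs to $\cE$, and we put $\dim\cE=\sum_{x\in\cE}d_x^2$. The {\em centralizer} $\cE'$ consists of the objects having trivial monodromy with all objects of $\cE$. We call $\cE$ {\em symmetric} if $\cE\subset\cE'$, and {\em nondegenerate} if $\cE\cap\cE'$ is trivial. The following facts are proved in \cite{Mu}, \cite{DGNO}.

\begin{theorem}\label{muger}
Let $\cE$ be a fusion subcategory of $\cC$. Then\\
(i) $\cE''=\cE$. In particular, $\cE$ is nontrivial if and only if $\cE'\neq\cC$.\\
(ii) If $\cE$ is nondegenerate, then so is $\cE'$, and $\cC\cong\cE\boxtimes\cE'$ as ribbon categories.\\
(iii) The sum $\sum_{x\in\cE}d_xs_{xi}$ equals $d_i\dim\cE$ if $i\in\cE'$, and equals $0$ otherwise.
\end{theorem}

\begin{lemma}\label{minimal}
A minimal nontrivial fusion subcategory $\cE$ is of one of the following types:\\
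(a) $\cE$ is nondegenerate;\\
(b) $\cE$ is symmetric and has exactly two simple objects $0,J$, with $\theta_J=-1$;\\
(c) $\cE$ is symmetric and all its twists are $1$.
\end{lemma}
\pf By minimality, $\cE\cap\cE'$ is trivial or equal to $\cE$. In the second case the twist is multiplicative on $\cE$. Since $\theta_{x^*}=\theta_x$, it takes the values $\pm1$. The simple objects of twist $1$ span a fusion subcategory, which is either $\cE$ or trivial. If it is trivial, then the product of any two simple objects of twist $-1$ is the unit object, and (b) holds.
\qed

\subsection{Curve operators}
For $x\in I$, define operators on $H$ by
$$A_xe_i=\frac{s_{xi}}{d_i}\,e_i,\qquad N_xe_i=\sum_kN_{xi}^k\,e_k,$$
where $N_{xi}^k$ are the fusion rules. Their adjoints are $A_{x^*}$ and $N_{x^*}$. By the Verlinde formula, $SA_xS^{-1}$ is $N_x$ or $N_{x^*}$, according to conventions.

Let $\cE$ be a fusion subcategory, and let $P$ be the orthogonal projection onto the span of the $e_i$ with $i\in\cE'$. Then $P$ commutes with $T$ and $S^2$. Theorem \ref{muger} gives
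\begin{equation}\label{P}
P=\frac1{\dim\cE}\sum_{x\in\cE}d_xA_x,\qquad SPS^{-1}=\frac1{\dim\cE}\sum_{x\in\cE}d_xN_x.
\end{equation}
Let $\A(\cE)$ be the algebra generated by the operators $\rho(\gamma)A_x\rho(\gamma)^{-1}$ for $\gamma\in\Gamma$ and $x\in\cE$. It is closed under adjoints and under conjugation by $\rho(\Gamma)$. It contains $P$ and the operators $N_x$, $x\in\cE$.

\begin{lemma}\label{curve}
(i) If $\cE$ is symmetric, then $\A(\cE)$ is commutative.\\
(ii) For any $\cE$ and any $a\in\A(\cE)$, the operator $aP$ is a linear combination of the operators $N_xP$, $x\in\cE$.
\end{lemma}
\pf We use the topological field theory of $\cC$ \cite{T}, \cite{BK}. Its vector space for the torus is $H$. Each colored framed link in the solid torus defines a vector of $H$, and $e_i$ is the core colored by $M^i$. The mapping class group acts projectively through the group generated by $s$ and $\operatorname{diag}(\theta_i)$. The operator $A_x$ adds a meridian colored by $M^x$ near the boundary. Hence each generator of $\A(\cE)$ adds an $\cE$-colored simple closed curve near the boundary.

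The two products of two generators differ by changes of crossings between two $\cE$-colored curves. This proves (i).

A monomial $a$ in the generators adds an $\cE$-colored link $L$ in a collar of the boundary. Let $i\in\cE'$. Then crossings between $L$ and a core colored by $M^i$ may be changed freely, so $L$ may be moved into a solid torus running parallel to the core. There $L$ reduces to a linear combination $\sum_{x\in\cE}t_xe_x$ of colored cores, which does not depend on $i$. Thus $ae_i=\sum_xt_xN_xe_i$, and (ii) follows.
\qed

\section{A bound for the modules outside a fusion subcategory}

In this section, we prove the inequality on which all our results rest. We write $j(\gamma,\tau)$ for the usual automorphy factor and $\eta$ for the Dedekind function. The first lemma is a standard consequence of the maximum principle.

\begin{lemma}\label{max}
Let $F\neq0$ be a holomorphic function on the upper half plane with values in a finite dimensional Hermitian space. Suppose that $w$ is an integer, that $\|F(\gamma\tau)\|=|j(\gamma,\tau)|^w\|F(\tau)\|$ for all $\gamma\in\Gamma$, and that $\|F\|=O(|q|^\mu)$ as $\operatorname{Im}\tau\to\infty$. Then $\mu\leq w/12$. If $\mu=w/12$, then $F$ is $\eta^{2w}$ times a constant vector.
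\end{lemma}
\pf Suppose that $\mu\geq w/12$, and put $G=\eta^{-2w}F$. The function $\|G\|^2$ is $\Gamma$-invariant, subharmonic and bounded. The quotient of the upper half plane by $\Gamma$ is $\C$, so $\|G\|^2$ is constant. Its Laplacian is $4\|dG/d\tau\|^2$. Hence $G$ is a nonzero constant, and $\mu=w/12$.
\qed

\vskip.2cm
Applying the lemma to $\chi$, we see that $\ce\geq0$, and that $\ce=0$ only if $V$ is one-dimensional.

Let $\cD\neq\cC$ be a fusion subcategory, and let $P$ be the orthogonal projection onto the span of the $e_i$ with $i\in\cD$. Define
$$m(\cD)=\min\{\ep_i\mid i\notin\cD\}.$$
A {\em $\cD$-system} is a finite family of mutually orthogonal nonzero subspaces $H_\beta\subset H$, $\beta\in\Omega$, each with a factorization $H_\beta=U_\beta\otimes K_\beta$ of Hermitian spaces, such that:\\
(1) $\rho(\Gamma)$ permutes the $H_\beta$ transitively, and each map $\rho(\gamma):H_\beta\to H_{\gamma\beta}$ is a tensor product of unitary maps $U_\beta\to U_{\gamma\beta}$ and $K_\beta\to K_{\gamma\beta}$;\\
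(2) $P$ preserves $H_\beta$ and acts on it as $p_\beta\otimes1$, where $p_\beta$ has rank $0$ or $1$.

We denote by $f$ the proportion of $\beta\in\Omega$ with $p_\beta\neq0$, and by $\chi^\beta$ the orthogonal projection of $\chi$ to $H_\beta$. Let $E_2,E_4$ be the normalized Eisenstein series, and put
$$D=q\frac{d}{dq},\qquad \partial_0=1,\qquad \partial_{t+1}=\left(D-\frac t6E_2\right)\partial_t.$$
The operator $\partial_t$ sends modular functions to modular forms of weight $2t$. For $r\geq1$, set
$$W_\beta=\partial_0\chi^\beta\wedge\partial_1\chi^\beta\wedge\cdots\wedge\partial_{r-1}\chi^\beta\in\textstyle\bigwedge^rU_\beta\otimes K_\beta^{\otimes r}.$$
Here we antisymmetrize only in the factors $U_\beta$.

\begin{proposition}\label{key}
Consider a $\cD$-system. Suppose that there are $\beta\in\Omega$ and a linear form $\kappa$ on $K_\beta$ such that the coordinates of the $U_\beta$-valued function $(1\otimes\kappa)\chi^\beta$ span a space of dimension at least $r$. Then
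\begin{equation}\label{ineq}
(r-f)\,m(\cD)\leq\frac{r\ce}{24}+\frac{r(r-1)}{12}.
\end{equation}
If equality holds, then $\bigotimes_{\beta}W_\beta$ is $\eta^{2r(r-1)|\Omega|}$ times a nonzero constant vector.
\end{proposition}
\pf We have $\chi^{\gamma\beta}(\gamma\tau)=\rho(\gamma)\chi^\beta(\tau)$. By (1), this gives
$$\|W_{\gamma\beta}(\gamma\tau)\|=|j(\gamma,\tau)|^{r(r-1)}\|W_\beta(\tau)\|.$$
For the given $\beta$, the coordinates of $(1\otimes\kappa^{\otimes r})W_\beta$ are the $r\times r$ Wronskians of the coordinates of $(1\otimes\kappa)\chi^\beta$. One of them is nonzero by hypothesis. By transitivity, all $W_\beta$ are nonzero. Thus $W=\bigotimes_\beta W_\beta$ is nonzero, and its norm transforms with weight $r(r-1)|\Omega|$.

Write $m=m(\cD)$. By (\ref{char}), for every $t$ we have
$$\partial_t\chi=O(|q|^{-\ce/24}),\qquad(1-P)\partial_t\chi=O(|q|^{m-\ce/24}).$$
Choose an orthonormal basis of $U_\beta$ consisting of eigenvectors of $p_\beta$. A coordinate of $W_\beta$ is a sum of products of $r$ factors, which involve $r$ distinct basis vectors. At least $r-\operatorname{rank}p_\beta$ of these vectors are killed by $p_\beta$. Hence
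$$\|W_\beta\|=O\left(|q|^{(r-\operatorname{rank}p_\beta)m-r\ce/24}\right).$$
It follows that $\|W\|=O(|q|^\mu)$ with $\mu=|\Omega|\left((r-f)m-r\ce/24\right)$. Both assertions now follow from Lemma \ref{max}.
\qed

\section{The optimal bound for generators of the module category}

In this section, we estimate $m(\cE')$ for each of the three types in Lemma \ref{minimal}, and then deduce the main result.

\subsection{Nondegenerate subcategories}

\begin{proposition}\label{typea}
Let $\cE$ be a nontrivial nondegenerate fusion subcategory. Then
$$m(\cE')\leq\frac{\ce+2}{12}.$$
If equality holds and $\ce\leq4$, then $V\cong L_\g(1,0)$ with $\g=sl_2$, $sl_3$, $G_2$ or $so(8)$.
\end{proposition}
\pf Put $\cD=\cE'$ and $m=m(\cD)$. By Theorem \ref{muger}, the simple objects of $\cC$ are the products $xi=M^x\boxtimes M^i$ with $x\in\cE$ and $i\in\cD$. Accordingly $H=U\otimes K$, where $U$ and $K$ have bases indexed by $\cE$ and $\cD$. Both $S$ and $T$ are tensor products of unitary operators. Also $P=p\otimes1$, where $p$ is the projection onto the line of the unit object. So $H$ itself is a $\cD$-system, with $f=1$.

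A fusion subcategory with all twists equal to $1$ is symmetric. Hence there is $x\in\cE$ with $\theta_x\neq1$, and then $\chi_0$ and $\chi_x$ are linearly independent. We apply Proposition \ref{key} with $r=2$, taking for $\kappa$ the coordinate at the unit object. This gives the inequality.

Assume that equality holds. Then all the functions
\begin{equation}\label{minor}
\chi_{yi}\,D\chi_{zj}-\chi_{zi}\,D\chi_{yj}\qquad(y,z\in\cE,\ i,j\in\cD)
\end{equation}
are constant multiples of $\eta^4$. The function $\chi\wedge\chi$, with values in $\bigwedge^2U\otimes K^{\otimes2}$, has invariant norm. It is $O(|q|^{m-\ce/12})=O(|q|^{1/6})$, so it vanishes by Lemma \ref{max}. Therefore $\chi_{yi}=u_i\chi_y$, where $u_i=\chi_i/\chi_0$.

Taking $(y,z,j)=(0,x,0)$ in (\ref{minor}), we find that $u_i(\chi_0D\chi_x-\chi_xD\chi_0)$ is a constant multiple of $\eta^4$ for each $i\in\cD$. For $i=0$ this multiple is nonzero. Hence every $u_i$ is constant, and $\lambda_i=0$ for all $i\in\cD$. So $\cD$ is both symmetric and nondegenerate, which means that it is trivial. Since $m>0$, it follows that $\lambda_{\min}=0$ and $c=\ce>0$.

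Now $\chi\wedge D\chi=\eta^4v$ for a constant nonzero decomposable $v\in\bigwedge^2H$, so $\chi$ takes its values in a fixed plane. Thus the characters span a $\Gamma$-invariant space with basis $\chi_0,\chi_x$, and the Wronskian of this basis has no zeros. The monic differential equation of this space, written in terms of the $\partial_t$, has as coefficients holomorphic modular forms of weights $2$ and $4$. Hence
\begin{equation}\label{mms}
D^2\chi_0-\frac16E_2D\chi_0=\frac{c(c+4)}{576}E_4\chi_0,
\end{equation}
where the constant is read off from the leading term. This is the equation of \cite{MMS}. The next coefficient gives
$$\dim V_1=a(c),\qquad a(c)=\frac{c(5c+22)}{10-c}.$$

Suppose now that $c\leq4$. By \cite{DM1}, $V_1$ is a reductive Lie algebra of rank $\ell\leq c$. Since $a$ is increasing on $[0,4]$, we have $\dim V_1\geq a(\ell)$, with equality if $\ell=4$. This leaves the following types for $V_1$:
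$$A_1;\qquad A_2,\ B_2,\ G_2;\qquad B_3,\ C_3,\ A_1G_2;\qquad D_4,\ G_2G_2.$$
The dimensions $10$, $17$ and $21$ give irrational values of $c$. So $(V_1,c)$ is one of $(A_1,1)$, $(A_2,2)$, $(G_2,14/5)$, $(D_4,4)$ and $(G_2G_2,4)$.

By \cite{DM2}, $V_1$ generates an affine vertex operator algebra with positive integer levels. Let $c'$ be its central charge. As $t\to0^+$, its character at $\tau=\sqrt{-1}\,t$ is asymptotic to a positive multiple of $e^{\pi c'/12t}$ \cite{KW}. On the other hand, $\chi_0(\sqrt{-1}\,t)=O(e^{\pi c/12t})$ by Theorem \ref{zhu}. Hence $c'\leq c$. This excludes $G_2G_2$, and it forces the level to be $1$ in the other four cases.

In each of these cases the character of $L_\g(1,0)$ satisfies (\ref{mms}) \cite{MMS}. The solution of the form $q^{-c/24}(1+O(q))$ is unique, because the two exponents differ by $(c+2)/12\notin\Z$. So $V$ and its subalgebra $L_\g(1,0)$ have the same graded dimension, and they coincide.
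\qed

\subsection{Symmetric subcategories}

\begin{proposition}\label{typeb}
Let $\cE$ be a symmetric fusion subcategory with exactly two simple objects $0,J$, where $\theta_J=-1$. Then
$$m(\cE')\leq\frac{\ce}{8}.$$
If equality holds and $\ce\geq4$, then $V\cong L_{so(n)}(1,0)$ with $n=2c\geq8$.
\end{proposition}
\pf The object $J$ is invertible, so $d_J=\pm1$. Put $a=d_JA_J=2P-1$ and $b=d_JN_J$. These involutions commute, since $J\in\cE'$. The eigenvalue $a_i$ of $a$ on $e_i$ is the monodromy of $J$ with $M^i$. Hence $\theta_{Ji}=-a_i\theta_i$, and
$$SaS^{-1}=b,\qquad SbS^{-1}=a,\qquad TaT^{-1}=a,\qquad TbT^{-1}=-ab.$$
Let $H_{\pm\pm}$ be the joint eigenspaces of $(a,b)$. Then $S$ preserves $H_{++}$ and exchanges $H_{+-}$ with $H_{-+}$. Similarly, $T$ preserves $H_{-+}$ and exchanges $H_{++}$ with $H_{+-}$. These three spaces form an $\cE'$-system with $U_\beta=\C$ and $f=2/3$.

The function $\psi=\chi_0+d_J\chi_J$ is a coordinate of $\chi^{++}$. It is nonzero, because the exponents of $\chi_0$ and $\chi_J$ lie in different classes modulo $\Z$. Proposition \ref{key} with $r=1$ gives the inequality.

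Assume that equality holds and that $\ce\geq4$. Then $\chi^{++}\otimes\chi^{+-}\otimes\chi^{-+}$ is a nonzero constant. Hence $\chi^{++}$ is $\psi$ times a constant vector, and $\psi$ has no zeros.

The theta group $\Gamma_\theta$, generated by $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+2$, preserves $H_{++}$. So it acts on $\psi$ by a character, and $D\psi/\psi$ is a modular form of weight $2$ for $\Gamma_\theta$. This form is holomorphic at the cusps, since every transform of $\psi$ is a nonzero linear combination of characters. The space of such forms is one-dimensional. It is spanned by $D\mathfrak f/\mathfrak f$, where
$$\mathfrak f=q^{-1/48}\prod_{t\geq1}\left(1+q^{t-1/2}\right).$$
Therefore $\psi$ is a constant multiple of a power of $\mathfrak f$.

Choose $o\in I$ with $\ep_o=0$. Then $o\in\cE'$, since $m(\cE')>0$. The coordinate $\chi_o+d_J\chi_{Jo}$ of $\chi^{++}$ has leading exponent $-\ce/24$, since $\theta_{Jo}=-\theta_o$. It is a multiple of $\psi$, so
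$$\psi=u\,\mathfrak f^{2\ce}=u\,q^{-\ce/24}\left(1+2\ce\,q^{1/2}+\cdots\right),\qquad u\neq0.$$
The numbers $u$ and $2\ce u$ are the leading coefficients $1$ and $d_Jn_J$ of $\chi_0$ and $d_J\chi_J$, in some order. As $|u|\geq1$ and $2\ce\geq8$, we must have $u=1$. It follows that
$$\ce=c,\qquad\lambda_J=\tfrac12,\qquad d_J=1,\qquad n_J=2c,\qquad\chi_0+\chi_J=\mathfrak f^{2c}.$$

Since $\theta_J=-1$ and $d_J=1$, the sum $V\oplus M^J$ is a vertex operator superalgebra \cite{CKL}. The isomorphism of $M^J$ with its contragredient gives a nondegenerate pairing on the subspace of weight $\frac12$. This subspace therefore generates the superalgebra of $n=2c$ free fermions, whose character is $\mathfrak f^n$. Hence it generates $V\oplus M^J$, and $V$ is the even part $L_{so(n)}(1,0)$.
\qed

\vskip.2cm
In the last two proofs the conformal vectors also agree. Indeed, their difference has weight $2$ and lies in the center of $V$.

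\begin{proposition}\label{typec}
Let $\cE$ be a nontrivial symmetric fusion subcategory with all twists equal to $1$. Then
$$m(\cE')\leq\frac{\ce}{16}.$$
\end{proposition}
\pf By Lemma \ref{curve}, $\A(\cE)$ is commutative. Its joint eigenspaces $H_\beta$ are mutually orthogonal and are permuted by $\rho(\Gamma)$. Consider the projections
$$P_1=P,\qquad P_2=SPS^{-1},\qquad P_3=TP_2T^{-1}.$$
They lie in $\A(\cE)$, so each acts on each $H_\beta$ as $0$ or $1$. Put $R=TS$. Since $R^3=S^2$ commutes with $P$, conjugation by $R$ permutes $P_1,P_2,P_3$ cyclically.

For $x\in\cE$ and $i\in\cE'$, every summand of $M^x\boxtimes M^i$ has twist $\theta_i$. So $TN_xT^{-1}P=N_xP$, and (\ref{P}) gives $P_3P_1=P_2P_1$. Conjugating by $R$, we see that the three products $P_sP_t$ with $s\neq t$ are equal to a single projection $Q$. This projection commutes with $R$. It also commutes with $T$, since $TP_1P_2T^{-1}=P_1P_3$. Hence it commutes with $\rho(\Gamma)$.

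Since $\cE'\neq\cC$, we have $(1-P)\chi\neq0$. Choose $\beta$ such that $\chi^\beta\neq0$ and $P=0$ on $H_\beta$. The orbit of $H_\beta$ is an $\cE'$-system with $U_\beta=\C$, and $Q$ vanishes on all its members. So at most one of $P_1,P_2,P_3$ is nonzero on each member. By the cyclic symmetry, the three projections are nonzero on equally many members. Hence $f\leq1/3$, and Proposition \ref{key} with $r=1$ gives the result.
\qed

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $V$ be a strongly regular vertex operator algebra, and let $B(\ce)$ be as in (\ref{B}). Then\\
(i) The irreducible modules of conformal weight at most $\lambda_{\min}+B(\ce)$ generate the category of $V$-modules.\\
(ii) The irreducible modules of conformal weight less than $\lambda_{\min}+B(\ce)$ fail to generate it if and only if $V\cong L_\g(1,0)$, where $\g$ is $sl_2$, $sl_3$, $G_2$, or $so(n)$ with $n\geq8$.
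\end{theorem}
\pf Let $\cD\neq\cC$ be a fusion subcategory. Then $\ce>0$, and $\cD'$ is nontrivial. Choose a minimal nontrivial fusion subcategory $\cE\subset\cD'$. We have $\cD\subset\cE'\neq\cC$. By Lemma \ref{minimal} and Propositions \ref{typea}, \ref{typeb} and \ref{typec},
\begin{equation}\label{chain}
m(\cD)\leq m(\cE')\leq B(\ce).
\end{equation}
Thus no proper fusion subcategory contains all $M^i$ with $\ep_i\leq B(\ce)$. This proves (i).

Suppose that the $M^i$ with $\ep_i<B(\ce)$ generate a proper subcategory $\cD$. Then equality holds throughout (\ref{chain}). This is impossible in type (c). In type (a) it forces $\ce\leq4$, and in type (b) it forces $\ce\geq4$. So $V$ is on the list, by Propositions \ref{typea} and \ref{typeb}.

Conversely, for $sl_2$, $sl_3$ and $G_2$ we have $c=\ce=1$, $2$ and $14/5$. All nontrivial irreducible modules then have weight $1/4$, $1/3$ and $2/5$ respectively, which is $B(\ce)$. For $so(n)$ with $n\geq8$ we have $\ce=n/2$. The spinor modules have weight $n/16=B(\ce)$, and the other modules span a proper fusion subcategory.
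\qed

\begin{corollary}\label{relevant}
Suppose that $\ce\leq8$ and $V\not\cong L_{so(16)}(1,0)$. Then every irreducible module other than $V$ has nontrivial monodromy with an irreducible module of conformal weight less than $\lambda_{\min}+1$.
\end{corollary}
\pf By Theorem \ref{main}, the modules of weight less than $\lambda_{\min}+1$ generate $\cC$. Hence their centralizer is trivial.
\qed

\begin{remark}
For a unitary theory, Corollary \ref{relevant} says that every nontrivial Verlinde line of the diagonal conformal field theory is broken by a relevant operator. There is no such bound for arbitrary symmetries of a conformal field theory: the lightest operator charged under a non-anomalous $\Z_2$ can be arbitrarily heavy \cite{LS}.
\end{remark}

\section{Modules of conformal weight close to $\lambda_{\min}+\ce/24$}

In this section, we use Wronskians of higher order. For an integer $r\geq2$, put
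$$B_r(\ce)=\frac{r}{r-1}\cdot\frac{\ce}{24}+\frac r{12}.$$

\begin{proposition}\label{classes}
Let $\cE$ be a fusion subcategory. Suppose that the weights $\lambda_x$, $x\in\cE$, meet at least $r\geq2$ classes modulo $\frac12\Z$. Then $m(\cE')\leq B_r(\ce)$.
\end{proposition}
\pf Let $H=\bigoplus_\beta U_\beta\otimes K_\beta$ be the isotypic decomposition under $\A=\A(\cE)$, with the $U_\beta$ irreducible. Conjugation by $\rho(\gamma)$ is an automorphism of $\A$ which respects adjoints. So $\rho(\gamma)$ permutes the summands, and it acts on them by tensor products of unitary maps.

Put $\cZ=\cE\cap\cE'$, and let $x\in\cE$. If $M^k$ is a summand of $M^x\boxtimes M^i$ with $i,k\in\cE'$, then $x\in\cE'$. Hence $PN_xP$ equals $N_xP$ for $x\in\cZ$, and equals $0$ otherwise. By Lemma \ref{curve}, $P\A P$ is spanned by the operators $N_yP$, $y\in\cZ$. In particular it is commutative, so $P$ has rank at most $1$ on every $U_\beta$. Each orbit of summands is therefore an $\cE'$-system.

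Using Frobenius--Perron dimensions, define
$$E=\frac1{\FP(\cZ)}\sum_{y\in\cZ}\FP(y)N_y.$$
This is an orthogonal projection commuting with $P$, and $N_yE=\FP(y)E$ for $y\in\cZ$. Thus $EP\A EP=\C EP$, so $EP$ is a minimal projection of $\A$. It follows that the nonzero vector $v=Ee_0=EPe_0$ lies in a single summand $U_\beta\otimes K_\beta$, and that it has the form $u\otimes v'$.

Let $\kappa=\langle\,\cdot\,,v'\rangle$. For $x\in\cE$ we have $N_xv=(N_xu)\otimes v'$. So the function $\phi_x=\langle\chi,N_xv\rangle$ is a linear combination of the coordinates of $(1\otimes\kappa)\chi^\beta$.

The vector $N_xv$ is a combination, with positive coefficients, of the $e_k$ such that $M^k$ occurs in $M^x\boxtimes M^y$ for some $y\in\cZ$. For such $k$ we have $\theta_k=\theta_x\theta_y=\pm\theta_x$. Hence $\phi_x$ is nonzero, and its exponents lie in $\lambda_x-c/24+\frac12\Z$. By hypothesis, the $\phi_x$ span a space of dimension at least $r$. The result follows from Proposition \ref{key}, since $f\leq1$.
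\qed

\begin{proposition}\label{boson}
Let $J$ be a simple current of order $n\geq2$ with $\theta_J=d_J=1$, and let $\cE$ be the fusion subcategory which it generates. Then
$$m(\cE')\leq\frac{n+1}{n}\cdot\frac{\ce}{24}.$$
\end{proposition}
\pf The powers of $J$ have twist $1$, so $\cE$ is symmetric. Put $a=A_J$ and $b=SaS^{-1}=N_J^{\pm1}$. These operators commute, and $a^n=b^n=1$. The eigenvalue of $a$ on $e_i$ is the monodromy of $J$ with $M^i$. Hence
$$SbS^{-1}=a^{-1},\qquad TaT^{-1}=a,\qquad TbT^{-1}=a^{\pm1}b.$$
Label the joint eigenspaces of $(a,b)$ by elements of $(\Z/n\Z)^2$. By these relations, $S$ and $T$ act on the labels by generators of $SL_2(\Z/n\Z)$. This action is transitive on the labels of order $n$.

The eigenvalues of $a$ form a group, since monodromy with $J$ is multiplicative under fusion. No nontrivial power of $J$ centralizes $\cC$, so this group has order $n$. Choose $i$ such that the eigenvalue of $a$ on $e_i$ has order $n$. Since $\chi_i\neq0$, we have $\chi^\beta\neq0$ for some label $\beta$ of order $n$.

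The eigenspaces with labels of order $n$ thus form an $\cE'$-system with $U_\beta=\C$. The projection $P$ is nonzero exactly when $a=1$, so
$$f=\frac{n\prod_{p|n}(1-p^{-1})}{n^2\prod_{p|n}(1-p^{-2})}=\frac1{n\prod_{p|n}(1+p^{-1})}\leq\frac1{n+1}.$$
Now apply Proposition \ref{key} with $r=1$.
\qed

\begin{theorem}\label{threshold}
Let $V$ be a strongly regular vertex operator algebra, and let $r\geq2$. Let $\cE$ be the centralizer of the irreducible modules of conformal weight at most $\lambda_{\min}+B_r(\ce)$. Then\\
(i) The conformal weights of the irreducible modules in $\cE$ lie in fewer than $r$ classes modulo $\frac12\Z$.\\
(ii) Every simple current in $\cE$ has order at most $2(r-1)^3$.
\end{theorem}
\pf If $\mathcal F\subset\cE$ is a nontrivial fusion subcategory, then $m(\mathcal F')>B_r(\ce)$ by the definition of $\cE$. So (i) follows from Proposition \ref{classes}.

Let $J\in\cE$ be a simple current. Then $\theta_{J^j}=\theta_J^{j^2}$. Let $t$ be the order of $\theta_J^2$. If $t>(r-1)^2$, then the weights of $J^0,\ldots,J^{r-1}$ are distinct modulo $\frac12\Z$, contrary to (i). So $t\leq(r-1)^2$.

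The simple current $J^{2t}$ has twist $1$ and dimension $1$. Let $n$ be its order, and let $\mathcal F$ be the subcategory which it generates. If $n\geq r$, then Proposition \ref{boson} gives $m(\mathcal F')<B_r(\ce)$, a contradiction. Hence $n\leq r-1$, and the order of $J$ is at most $2tn\leq2(r-1)^3$.
\qed

\begin{remark}
For $\ce>0$ and $r=\lceil\sqrt{\ce/2}\,\rceil+1$, we have
$$B_r(\ce)\leq\frac{\ce}{24}+\frac{\sqrt{2\ce}}{12}+\frac16.$$
Suppose that all irreducible modules other than $V$ have positive weight, and that the weights meet at least $r$ classes modulo $\frac12\Z$. Taking $\cE=\cC$ in Proposition \ref{classes}, we see that the smallest positive weight is at most $c/24+O(\sqrt c)$. In the same normalization, the leading term of the general bound in \cite{He} is $c/12$.
\end{remark}

\section{Applications to lattices, orbifolds and diagonal cosets}

\subsection{Even lattices}
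Let $L$ be a positive definite even lattice of rank $n$, with dual lattice $L^\circ$. The norm of a vector $\alpha$ is $(\alpha,\alpha)$.

\begin{corollary}\label{lattice}
(i) The group $L^\circ/L$ is generated by the classes of vectors of norm at most $\max\{n/4,(n+2)/6\}$. Vectors of strictly smaller norm suffice, unless $L$ is $A_1$, $A_2$, or $D_n$ with $n\geq4$.\\
(ii) For $r\geq2$, let $\Lambda$ be the lattice generated by $L$ and the vectors of $L^\circ$ of norm at most $\frac{r}{r-1}\cdot\frac n{12}+\frac r6$. Then $L^\circ/\Lambda$ has exponent at most $2(r-1)^3$.
\end{corollary}
\pf The lattice vertex operator algebra $V_L$ is strongly regular, with $\ce=n$. Its irreducible modules are simple currents indexed by $L^\circ/L$. The weight of such a module is half the minimal norm of the coset.

If $V_L\cong L_\g(1,0)$, then $\g$ is simply laced and $L$ is its root lattice. So (i) follows from Theorem \ref{main}. The centralizer of $\Lambda/L$ is the character group of $L^\circ/\Lambda$, so (ii) follows from Theorem \ref{threshold}.
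\qed

\subsection{Orbifolds}
In the last two subsections we use the following result \cite[Proposition 3]{DRXZ}: if $V$ is simple, unitary and $C_2$-cofinite, then $V$ is regular, and every irreducible module other than $V$ has positive conformal weight. In particular, $\lambda_{\min}=0$ and $\ce=c$.

\begin{corollary}\label{orbifold}
Let $V$ be a unitary strongly regular vertex operator algebra, and let $G$ be a finite group of unitary automorphisms of $V$. Then $G$ is generated by the elements $g$ for which there is an irreducible $g$-twisted module of conformal weight at most $c/16$.
\end{corollary}
\pf The subalgebra $V^G$ is unitary, and it is strongly regular by \cite{R}, \cite{Mc1}. By \cite{Mc2}, its module category is the equivariantization of the category of twisted $V$-modules. It contains $\Rep(G)$ as a symmetric subcategory with all twists equal to $1$. Each irreducible $V^G$-module occurs in an irreducible $g$-twisted module for some $g$. It centralizes $X\in\Rep(G)$ if and only if $g$ acts trivially on $X$.

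The elements in the statement generate a normal subgroup $N$. Suppose that $N\neq G$, and apply Proposition \ref{typec} to $V^G$ and $\cE=\Rep(G/N)$. We obtain an irreducible $V^G$-module of weight at most $c/16$ which occurs in a $g$-twisted module with $g\notin N$. This contradicts the definition of $N$.
\qed

\vskip.2cm
The constant $1/16$ is optimal. If $L$ is even unimodular and $g$ is a lift of $-1$ to $V_L$, then the unique irreducible $g$-twisted module has weight $c/16$ \cite{FLM}.

\subsection{Diagonal cosets}
Let $\g$ be a simple Lie algebra with dual Coxeter number $h^\vee$. For positive integers $k,l$, put
$$C_\g(k,l)=C\big(L_\g(k+l,0),L_\g(k,0)\otimes L_\g(l,0)\big),\qquad c_l=\frac{l\dim\g}{l+h^\vee}.$$

\begin{corollary}\label{coset}
Suppose that $C_\g(k,l)$ is $C_2$-cofinite. Then its module category is generated by irreducible modules of conformal weight less than $B(c_l)$. In particular, for every positive integer $k$,\\
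(i) the module category of $C_{sl_2}(k,4)$ is generated by modules of weight less than $1/3$;\\
(ii) for $n\geq3$, the module category of $C_{so(2n)}(k,2)$ is generated by modules of weight less than $(2n-1)/8$.
\end{corollary}
\pf The coset is simple and unitary \cite{CKLW}. So it is strongly regular, and
$$\ce=c=c_k+c_l-c_{k+l}<c_l.$$
Since $B$ is strictly increasing, the first assertion follows from Theorem \ref{main}. The cosets in (i) and (ii) are $C_2$-cofinite by \cite{Lin}, and they have $c_l=2$ and $c_l=2n-1$ respectively.
\qed

\end{document}
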